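\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\mep}{mp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\ran}{ran}
\newcommand{\restrict}{\upharpoonright}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}

\begin{document}

\title[On the lifting problem for near-actions]{On the lifting problem for near-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is independent of ZFC whether every measure preserving
near-action on a standard Borel probability space can be implemented
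pointwise by Borel automorphisms. For implementations by Lebesgue
measurable bijections we find an exact combinatorial criterion. We also
strengthen T\"ornquist's positive theorem: under the continuum
hypothesis the implementing automorphisms can be taken of bounded Borel
rank.
\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} Fix a standard non-atomic Borel probability space $(X,\mu)$.
Write $G_{\mep}(X,\mu)$ for the group of its measure preserving (m.p.)
Borel bijections, and $\Aut(X,\mu)$ for the quotient of this group by
a.e.\ equality. A {\it Borel lifting} is a homomorphism
$h:\Aut(X,\mu)\to G_{\mep}(X,\mu)$ such that $h(T)$ represents $T$ for
every $T$. If we only ask that $h(T)$ be a bijection of $X$ which agrees
a.e.\ with a representative of $T$, we call the homomorphism $h$ a
{\it Lebesgue measurable lifting}. All such spaces $(X,\mu)$ are
isomorphic, so in each proof we may use whichever one is convenient.

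\begin{question}[The lifting problem]\label{q}
Does $\Aut(X,\mu)$ have a Borel lifting? Does it at least have a
Lebesgue measurable lifting?
\end{question}

T\"ornquist \cite{to} obtained a Borel lifting from the Continuum
Hypothesis, CH, and a Lebesgue measurable lifting from Martin's Axiom,
MA. He asked whether either can consistently fail to exist, and what
happens after adding Cohen or random reals
\cite[Problems 4.1, 4.6 and 4.7]{to}. (We use the numbering of the arXiv
version.) The main theorem of this paper answers these questions.

\begin{theorem}\label{main}
Let $\kappa\geq\aleph_2$. The following hold over any model of ZFC.
\begin{enumerate}
\item After adding $\kappa$ random reals, $\Aut(X,\mu)$ has no Lebesgue
measurable lifting.
\item After adding $\kappa$ Cohen reals, $\Aut(X,\mu)$ has a Lebesgue
measurable lifting, but no Borel lifting.
\end{enumerate}
In particular, both parts of Question \ref{q} are independent of ZFC.
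\end{theorem}

\bigskip

{\bf (B)} In the language of ergodic theory, a m.p.\ {\it near-action}
of a group $G$ is a homomorphism $G\to\Aut(X,\mu)$. A {\it spatial model}
for it is an action of $G$ on the set $X$ in which each group element
acts a.e.\ as prescribed. Measure class preserving near-actions are
defined in the same way, using the group $\Aut^*(X,\mu)$ of measure
class preserving transformations. The group $G$ carries no topology.

We can say exactly when spatial models always exist. A function
$r\in\N^\N$ {\it guesses} a set $M\subseteq\N^\N$ if for each $p\in M$
there are infinitely many $n$ with $p(n)=r(n)$. If there is such an $r$
we call $M$ {\it guessable}. By a {\it semigroup} we mean a subset of
$\N^\N$ which is closed under composition.

\begin{theorem}\label{char}
The following are equivalent.
\begin{enumerate}
\item $\Aut(X,\mu)$ has a Lebesgue measurable lifting.
\item Every m.p.\ near-action on $(X,\mu)$ has a spatial model.
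\item Every measure class preserving near-action on $(X,\mu)$ has a
spatial model.
\item $\N^\N$ is the union of a $\subseteq$-chain of guessable
semigroups.
\end{enumerate}
\end{theorem}

Let $\cov(\mathcal M)$ be the least number of meagre sets covering $\R$,
and $\non(\mathcal M)$ the least size of a non-meagre set. The first
part of the next corollary weakens the hypothesis MA used in \cite{to}.

\begin{corollary}\label{card}
The statements in Theorem \ref{char} are true if
$\cov(\mathcal M)=2^{\aleph_0}$. They are false if
$\cov(\mathcal M)<\non(\mathcal M)$, and they are false in the iterated
Sacks model.
\end{corollary}

\bigskip

{\bf (C)} T\"ornquist's theorem has a more general form, which he
credits to an observation of Fremlin. For a $\sigma$-ideal $\mathcal J$
of Borel subsets of a standard Borel space $X$, let $G(X,\mathcal J)$ be
the group of Borel bijections preserving $\mathcal J$ in both directions.
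Let $\Aut(X,\mathcal J)$ be its quotient by equality off a set in
$\mathcal J$. Then \cite[Theorem 1.6]{to} says that if $\mathcal J$
contains an uncountable set, every subgroup of $\Aut(X,\mathcal J)$ of
size at most $\aleph_1$ lifts to $G(X,\mathcal J)$.

We improve the conclusion. Call a family of Borel maps {\it bounded} if
there is a single $\xi<\omega_1$ such that all its members are
$\mathbf\Sigma^0_\xi$-measurable. This does not depend on the choice of
compatible Polish topologies.

\begin{theorem}\label{bounded}
Let $\mathcal J$ contain an uncountable Borel set, and let
$G\leq\Aut(X,\mathcal J)$ have size at most $\aleph_1$. Suppose
$(\varphi_g)_{g\in G}$ is a bounded family of Borel maps $X\to X$, where
$\varphi_g$ agrees with a representative of $g$ off a set in
$\mathcal J$. Then there is a homomorphic lifting
$h:G\to G(X,\mathcal J)$ whose range is bounded.

In particular, under CH the group $\Aut(X,\mu)$ has a Borel lifting of
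bounded Borel rank.
\end{theorem}

This solves \cite[Problem 4.5]{to}. Neither of the two hypotheses of
T\"ornquist's theorem can be removed. Theorem \ref{main}, applied with
$\kappa=\aleph_2$ over a model of CH, shows that $\aleph_1$ cannot be
replaced by $\aleph_2$ in ZFC. The hypothesis on $\mathcal J$ is the
subject of a question of Fremlin \cite[Problem 4.8]{to}, which we answer
as follows.

\begin{theorem}\label{ctble}
If $\mathcal J$ is the ideal of countable subsets of an uncountable
standard Borel space $X$, then some subgroup of $\Aut(X,\mathcal J)$ of
size at most $\aleph_1$ does not lift to $G(X,\mathcal J)$.
\end{theorem}

\bigskip

{\bf (D)} Most earlier work on spatial models deals with Polish groups
and asks for an action which is jointly Borel. Such models exist for
locally compact groups (Mackey \cite{mackey}) and for isometry groups of
locally compact separable metric spaces (Kwiatkowska and Solecki
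\cite{ks}). They do not exist for non-trivial near-actions of L\'evy
groups (Glasner, Tsirelson and Weiss \cite{gtw}). See \cite{ms} and
\cite{ap} for further negative results. These theorems rely on
regularity in the group variable, which is not available in Question
\ref{q}.

The measure algebra behaves differently from its automorphism group. It
has a Lebesgue measurable lifting in ZFC \cite{maharam}. Shelah
\cite{shelah} showed that it consistently has no Borel lifting, but by
Carlson, Frankiewicz and Zbierski \cite{cfz} it does have one after
$\aleph_2$ Cohen reals are added to a model of CH. By Theorem
\ref{main}, a Borel lifting of the measure algebra therefore does not
yield one of $\Aut(X,\mu)$. This settles one direction of
\cite[Problem 4.2]{to}. We do not decide whether the existence of a
Borel lifting of $\Aut(X,\mu)$ implies CH.

Several of our tools are borrowed. Gaussian near-actions appear as
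counterexamples in \cite{gtw} and \cite{ms}. The estimate
\eqref{infl} is a Gaussian form of the usual bound on noisy influences
\cite{od}. The passage from slaloms to guessing functions is due to
Bartoszy\'nski \cite{ba}, and the use of guessing to cover closed null
sets goes back to \cite{bs}. We extend partial actions to actions by the
standard construction, see \cite{kl}. The interleaved generic reals of
\S4 are in the spirit of the non-amalgamation arguments in \cite{hh}.
Finally, \S5 builds on T\"ornquist's idea of keeping a reservoir of
shift actions on a small set.

\bigskip

{\bf (E)} In \S2 we find an obstruction to making certain a.e.\ commuting
transformations commute everywhere. We use it in \S3 to prove Theorem
\ref{char} and Corollary \ref{card}, and in \S4 to prove Theorem
\ref{main}. Theorems \ref{bounded} and \ref{ctble} are proved in \S5,
which can be read on its own. Some remaining problems are listed in \S6.

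\section{An obstruction to commutation}

Fix a countably infinite set $I$ and an injective sequence
$(\iota_t)_{t\in\N}$ in $I$. In this section $X=\R^{I\times I}$ is the
space of all real matrices, and $\mu$ is the product of standard
Gaussian measures. The idea is that left and right multiplication by
orthogonal matrices commute a.e., but not on certain large perturbations
of a random matrix. A given conull set can only detect such a
perturbation if it predicts where the perturbation is located.

Put
$$
\eta_t=2^{-t-2}\exp(-4^{t+3}),\qquad w(t)=\lceil\eta_t^{-2}\rceil .
$$
A {\it slalom} is a sequence of sets $S(t)\subseteq I$ with
$|S(t)|\leq w(t)$. A sequence $\beta\in I^\N$ {\it avoids} $S$ if
$\beta_t\notin S(t)$ for all but finitely many $t$.

\medskip

{\it Definition.} Let $\beta\in I^\N$ be injective. A matrix
$\Delta\in X$ is a {\it $\beta$-perturbation} if each of its columns
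$\Delta_j$ is in $\ell^2(I)$, and
$$
\sum_{j\notin\ran\beta}\|\Delta_j\|^2<\infty,\qquad
\|\Delta_{\beta_t}\|\leq 2^{t+2}\ \text{ for all but finitely many }t.
$$
We say that $\beta$ is {\it safe} for a conull set $C\subseteq X$ if for
every $\beta$-perturbation $\Delta$ we have $x+\Delta\in C$ for a.e.\ $x$.

\begin{lemma}\label{safe}
For every conull $C\subseteq X$ there is a slalom $S$ such that every
injective $\beta$ avoiding $S$ is safe for $C$.
\end{lemma}

\begin{proof}
We use the Cameron--Martin theorem, see \cite{bo}: for
$z\in\ell^2(I\times I)$ the law of $x+z$ is equivalent to $\mu$, with
density $\exp(\langle z,x\rangle-\|z\|^2/2)$. Let $(H_\nu)$ be the
orthonormal basis of Hermite polynomials in $L^2(\mu)$, indexed by the
finitely supported $\nu:I\times I\to\N$. In this basis the density is
$\sum_\nu z^\nu H_\nu/\sqrt{\nu!}$. So if $B$ is Borel and
$1_B=\sum c_\nu H_\nu$, then
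\begin{equation}\label{herm}
\mu(B-z)=\sum_\nu c_\nu\frac{z^\nu}{\sqrt{\nu!}} .
\end{equation}
Let $D$ be the countable group of finitely supported rational matrices.
If $B$ is invariant under translation by $D$, then \eqref{herm} gives
$c_\nu=0$ for all $\nu\neq0$, so $B$ is null or conull.

After shrinking $C$ we may assume that it is Borel and $D$-invariant.
Choose a closed $K\subseteq C$ with $\mu(K)\geq3/4$, and write
$1_K=\sum c_\nu H_\nu$. For $j\in I$ define $d_j\geq0$ by
$$
d_j^2=\sum\{2^{-|\nu|}c_\nu^2:\text{ the support of $\nu$ meets column }j\}.
$$
Then $\sum_jd_j^2\leq\sum_\nu|\nu|2^{-|\nu|}c_\nu^2\leq1$, so
$S(t)=\{j:d_j>\eta_t\}$ defines a slalom. If $z'$ is obtained from
$z\in\ell^2(I\times I)$ by replacing column $j$ with $0$, then
\eqref{herm} and the Cauchy--Schwarz inequality give
\begin{equation}\label{infl}
|\mu(K-z)-\mu(K-z')|\leq
d_j\Big(\sum_\nu\frac{2^{|\nu|}z^{2\nu}}{\nu!}\Big)^{1/2}
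=d_j\exp(\|z\|^2).
\end{equation}

Let $\beta$ avoid $S$ and let $\Delta$ be a $\beta$-perturbation. Fix
$t_0$ such that $\beta_t\notin S(t)$ and
$\|\Delta_{\beta_t}\|\leq2^{t+2}$ for $t\geq t_0$. For
$t_0\leq T\leq\infty$ let $\Delta^{(T)}$ agree with $\Delta$ on the
columns $\beta_t$, $t_0\leq t<T$, and be $0$ elsewhere. Since
$\|\Delta^{(t+1)}\|^2\leq4^{t+3}$, \eqref{infl} yields
$$
|\mu(K-\Delta^{(t+1)})-\mu(K-\Delta^{(t)})|\leq2^{-t-2}.
$$
Hence $\mu(K-\Delta^{(T)})\geq1/4$ for all finite $T$. As $K$ is closed,
any point lying in $K-\Delta^{(T)}$ for infinitely many $T$ lies in
$K-\Delta^{(\infty)}$. So $\mu(C-\Delta^{(\infty)})\geq1/4$. The set
$C-\Delta^{(\infty)}$ is $D$-invariant, and is therefore conull. Finally
$\Delta-\Delta^{(\infty)}\in\ell^2(I\times I)$, so $C-\Delta$ is conull
as well.
\end{proof}

Let $\varepsilon_t=2^{-(t+1)/2}$, and let $(e_i)_{i\in I}$ be the
standard basis of $\ell^2(I)$. Then $u_0=\sum_t\varepsilon_te_{\iota_t}$
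is a unit vector. Let $\rho=1-2u_0u_0^\top$ be the corresponding
reflection. A {\it letter} is either $\rho$ or an involution of $I$, the
latter viewed as a permutation matrix. For a letter $A$ put
$$
L_A(x)=Ax,\qquad R_A(x)=L_A(x^\top)^\top=xA .
$$
Here $\rho x=x-2u_0(u_0^\top x)$ makes sense on the conull linear
subspace where all the series $\sum_t\varepsilon_tx(\iota_t,j)$ converge
absolutely, and we let $L_\rho$ be the identity elsewhere. By the
orthogonal invariance of Gaussian measure, $L_A$ and $R_A$ are m.p.\
Borel involutions. For any letters $A,B$ we have $L_AR_B=R_BL_A$ a.e.
When $A=B=\rho$ this holds because
$\sum_{s,t}\varepsilon_s\varepsilon_t|x(\iota_s,\iota_t)|<\infty$ a.e.

\begin{lemma}[``Staircase'']\label{stair}
Let $A_1,\dots,A_m$ and $B_1,\dots,B_m$ be involutions of $I$, let
$A_0=B_0=\rho$, and put
$$
\alpha_t=A_m\cdots A_1(\iota_t),\qquad\beta_t=B_m\cdots B_1(\iota_t).
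$$
For $k\leq m$ let $f_k,f_k':X\to X$ be maps such that $f_k=L_{A_k}$ on a
conull set $C_k$, and $f'_k=R_{B_k}$ on a conull set $D_k$. Suppose
$\beta$ is safe for every $C_k$, and $\alpha$ is safe for every
$D_k^\top=\{x^\top:x\in D_k\}$. Then $f_k\circ f_l'\neq f'_l\circ f_k$
for some $k,l\leq m$.
\end{lemma}

\begin{proof}
Let $f=f_m\cdots f_1f_0f_1\cdots f_m$. Form $f'$, $L$ and $R$ in the
same way from the maps $f_k'$, $L_{A_k}$ and $R_{B_k}$, respectively. It
is enough to show that $f$ and $f'$ do not commute. The corresponding
products of the letters $A_k$ and of the letters $B_k$ are
$$
U=1-2uu^\top,\quad V=1-2vv^\top,\quad\text{where}\quad
u=\sum_t\varepsilon_te_{\alpha_t},\quad v=\sum_t\varepsilon_te_{\beta_t}.
$$
If $\Delta$ is a $\beta$-perturbation then so is $A_k\Delta$, since its
columns have the same norms. Moreover
$f_k(x+\Delta)=L_{A_k}(x)+A_k\Delta$ a.e., since $\beta$ is safe for
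$C_k$. As the maps $L_{A_k}$ preserve $\mu$ we may iterate this, and we
may argue in the same way with rows. Thus for a.e.\ $x$,
\begin{equation}\label{pert}
\begin{aligned}
f(x+\Delta)&=L(x)+U\Delta&&\text{if $\Delta$ is a $\beta$-perturbation,}\\
f'(x+\Delta)&=R(x)+\Delta V&&\text{if $\Delta^\top$ is an $\alpha$-perturbation.}
\end{aligned}
\end{equation}

Now let $\Delta$ be the matrix whose only non-zero entries are
$$
\Delta(\alpha_t,\beta_t)=\varepsilon_t^{-2},\qquad
\Delta(\alpha_t,\beta_{t+1})=-(\varepsilon_t\varepsilon_{t+1})^{-1}.
$$
Then $\Delta v=0$ and $u^\top\Delta=\varepsilon_0^{-1}e_{\beta_0}^\top$.
It follows that
$$
\Delta V=\Delta,\qquad
U\Delta=\Delta-2\varepsilon_0^{-1}ue_{\beta_0}^\top,\qquad
(U\Delta)V=U\Delta+4uv^\top .
$$
Row $\alpha_t$ and column $\beta_t$ of $\Delta$ have norm at most
$\sqrt3\cdot2^{t+1}$. So $\Delta$ is a $\beta$-perturbation, and both
$\Delta^\top$ and $(U\Delta)^\top$ are $\alpha$-perturbations. By
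\eqref{pert}, for a.e.\ $x$,
\begin{align*}
f(f'(x+\Delta))&=LR(x)+U\Delta,\\
f'(f(x+\Delta))&=RL(x)+U\Delta+4uv^\top .
\end{align*}
Since $LR=RL$ a.e., these two points differ for a.e.\ $x$.
\end{proof}

\section{Lebesgue measurable liftings}

In Theorem \ref{char} the implications $(3)\Rightarrow(2)\Rightarrow(1)$
are immediate. We prove the other two in turn.

\begin{proof}[Proof of Theorem \ref{char}, $(1)\Rightarrow(4)$]
Partition $\N$ into consecutive intervals of lengths $n_t=t^2w(t)+1$,
and let $j_t\in\N^{n_t}$ enumerate the $t$'th interval. We apply \S2
with $I$ the set of non-empty finite sequences of elements of
$\N^{<\N}$, and with $\iota_t$ the one-term sequence $(j_t)$. For
$p\in\N^\N$ and $i<k$, let $A_{p,i,k}$ be the involution of $I$ which
exchanges
$$
(s_0,\dots,s_{k-1})\quad\text{and}\quad(s_0,\dots,s_{k-1},p\circ s_i)
$$
for all $s_0,\dots,s_{k-1}$, and fixes everything else.

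Let $h$ be a Lebesgue measurable lifting. For each letter $A$, let $C_A$
be the set where $h(L_A)=L_A$ and $D_A$ the set where $h(R_A)=R_A$. Let
$S_A$ be the slalom that Lemma \ref{safe} provides for
$C_A\cap D_A^\top$.

Given $p\in\N^\N$, enumerate the slaloms $S_\rho$ and $S_{A_{p,i,k}}$,
$i<k$, as $S_p^0,S_p^1,\dots$. Let $T_p(t)$ be the set of all
$s\in\N^{n_t}$ which occur among the first $t$ terms of some member of
$\bigcup_{e<t}S_p^e(t)$. Then $|T_p(t)|<n_t$. Using one coordinate for
each member of $T_p(t)$, we can choose $r_p\in\N^\N$ such that, for
every $t$, the sequence $r_p\circ j_t$ agrees somewhere with each member
of $T_p(t)$. Write $\langle P\rangle$ for the semigroup generated by $P$.

\medskip

{\it Claim.} For every non-empty finite $P\subseteq\N^\N$ there is
$p\in P$ such that $r_p$ guesses $\langle P\rangle$.

\medskip

Otherwise, choose for each $p\in P$ some $q_p\in\langle P\rangle$ which
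agrees with $r_p$ only finitely often. There is a list
$g_0=\id,g_1,\dots,g_m$ containing all the $q_p$, in which for $k\geq1$
we have $g_k=p_k\circ g_{i_k}$ with $p_k\in P$ and $i_k<k$. Put
$A_0=\rho$ and $A_k=A_{p_k,i_k,k}$. Then
$$
\alpha_t:=A_m\cdots A_1(\iota_t)=(g_0\circ j_t,\dots,g_m\circ j_t).
$$
Since $h$ is a homomorphism, each $h(L_{A_k})$ commutes with each
$h(R_{A_l})$ everywhere. By Lemma \ref{stair}, applied with $B_k=A_k$,
the sequence $\alpha$ fails to avoid some $S_{A_k}$. This slalom is
$S_p^e$ for some $p\in P$ and some $e$. So $q_p\circ j_t\in T_p(t)$ for
infinitely many $t$, and $q_p$ agrees with $r_p$ infinitely often. This
contradiction proves the Claim.

\medskip

Call a linear order on a set $Q\subseteq\N^\N$ {\it good} if
$r_{\max P}$ guesses $\langle P\rangle$ for all non-empty finite
$P\subseteq Q$. Every finite $Q$ has a good order: put the element given
by the Claim on top, and order the rest by induction. By compactness
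there is a good order $\preceq$ on all of $\N^\N$. The semigroups
$\langle\{q:q\preceq p\}\rangle$, $p\in\N^\N$, form a chain with union
$\N^\N$, and the one indexed by $p$ is guessed by $r_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}, $(4)\Rightarrow(3)$]
It suffices to find a spatial model for $G=\Aut^*(X,\mu)$. We may take
$X=2^\N$. Let $\mathcal A$ be its countable algebra of clopen sets. For
each $g\in G$ choose:
\begin{itemize}
\item a Borel bijection $\varphi_g$ representing $g$;
\item sets $F_g(B,t)\in\mathcal A$, for $(B,t)\in\mathcal A\times\N$,
such that the numbers
$\mu(F_g(B,t)\mathbin\triangle\varphi_g^{-1}(B))$ are at most $2^{-t}$
and have a finite sum over all $(B,t)$;
\item a strictly increasing $\delta_g\in\N^\N$ such that
$\mu(E)\leq2^{-\delta_g(t)}$ implies $\mu(g^{\pm1}E)\leq2^{-t}$.
\end{itemize}
Identify $\mathcal A\times\mathcal A\times\N$ with $\N$, so that the
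following maps, for $g\in G$ and $A\in\mathcal A$, become elements of
$\N^\N$:
\begin{align*}
p_g(B,B',t)&=(F_g(B,t),B',t),\\
q_g(B,B',t)&=(B,F_{g^{-1}}(B',t),t),\\
e_A(t)&=(A,A,t).
\end{align*}
Fix a chain as in (4), and let $M_g$ be a member of it containing $p_g$,
$q_g$ and $\delta_g$. For $A\in\mathcal A$, let $r_{g,A}$ guess a member
of the chain which includes $M_g\cup\{e_A\}$. If $r_{g,A}(t)=(B,B',t')$
and $\mu(B\setminus B')\leq t2^{-t}$, put $E_{g,A,t}=B\setminus B'$.
Otherwise put $E_{g,A,t}=\emptyset$. Let $C_g$ be the set of all $x$
such that
\begin{enumerate}
\item[(a)] for all but finitely many $(B,t)$, $x\in F_g(B,t)$ if and
only if $\varphi_g(x)\in B$;
\item[(b)] for each $A\in\mathcal A$ there are only finitely many $t$
with $x\in E_{g,A,t}$.
\end{enumerate}
By the Borel--Cantelli lemma $C_g$ is conull. Call $(x,g,y)$ an
{\it arrow} if $x\in C_g$, $y\in C_{g^{-1}}$, $\varphi_g(x)=y$ and
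$\varphi_{g^{-1}}(y)=x$. In that case $(y,g^{-1},x)$ is also an arrow.
For each $g$, the triple $(x,g,\varphi_g(x))$ is an arrow for a.e.\ $x$.

\medskip

{\it Claim.} If $(x_{i-1},g_i,x_i)$ is an arrow for $1\leq i\leq m$, and
$g_m\cdots g_1=1$, then $x_m=x_0$.

\medskip

Suppose not, and take $A\in\mathcal A$ with $x_m\in A$ and
$x_0\notin A$. Choose $k$ such that $M_{g_k}$ includes all the
$M_{g_i}$. Let $d$ be the $m$'th iterate of
$\delta_{g_1}\circ\dots\circ\delta_{g_m}$. Then $d(t)\geq t$, and any
product of at most $m$ of the $g_i^{\pm1}$ maps sets of measure at most
$2^{-d(t)}$ to sets of measure at most $2^{-t}$. Consider
$$
f=p_{g_k}\circ\dots\circ p_{g_m}\circ
q_{g_{k-1}}\circ\dots\circ q_{g_1}\circ e_A\circ d,
$$
and write $f(t)=(B_t,B_t',d(t))$. The set $B_t$ differs from
$(g_m\cdots g_k)^{-1}A$ by measure at most $(m-k+1)2^{-t}$, and $B'_t$
differs from $g_{k-1}\cdots g_1A$ by measure at most $(k-1)2^{-t}$. As
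$g_m\cdots g_1=1$, we get $\mu(B_t\setminus B'_t)\leq m2^{-t}$.

For all large $t$, applying (a) along the arrows from $x_m$ back to
$x_{k-1}$ gives $x_{k-1}\in B_t$. Applying (a) to the reversed arrows
$(x_i,g_i^{-1},x_{i-1})$, $1\leq i<k$, gives $x_{k-1}\notin B_t'$. By
the choice of $k$, the function $f$ agrees with $r_{g_k,A}$ infinitely
often. So $x_{k-1}\in E_{g_k,A,t}$ for infinitely many $t$. This
contradicts (b), since $x_{k-1}\in C_{g_k}$, and the Claim follows.

\medskip

Fix a conull $Y\subseteq X$ with $|X\setminus Y|=2^{\aleph_0}$. On
$G\times Y$ let $\sim$ be the equivalence relation generated by
$$
(g'g,x)\sim(g',y)\quad\text{whenever $(x,g,y)$ is an arrow and }x,y\in Y.
$$
Then $G$ acts on $\hat Y=(G\times Y)/{\sim}$ by left multiplication. By
the Claim the map $x\mapsto[1,x]$ is injective, so we may regard $Y$ as
a subset of $\hat Y$. Add $2^{\aleph_0}$ fixed points to $\hat Y$, and
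then identify $\hat Y\setminus Y$ with $X\setminus Y$ by any bijection.
This gives an action of $G$ on $X$. For each $g$ we have
$g\cdot x=[g,x]=\varphi_g(x)$ for a.e.\ $x$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{card}]
By Bartoszy\'nski's theorem (\cite{ba}, see also \cite[\S5]{bl}),
$\cov(\mathcal M)$ is the least size of a set which is not guessable,
and $\non(\mathcal M)$ is the least size of a set $F\subseteq\N^\N$ such
that every function agrees infinitely often with some member of $F$.

If $\cov(\mathcal M)=2^{\aleph_0}$, well-order $\N^\N$ in type
$2^{\aleph_0}$. The semigroups generated by the proper initial segments
then witness (4).

Conversely, suppose we have a chain as in (4). It has no largest member,
since $\N^\N$ is not guessable. So we may assume that it is well-ordered
in type an infinite regular cardinal $\lambda$. The guessing functions
show that $\non(\mathcal M)\leq\lambda$. Every set of size less than
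$\lambda$ lies in a member of the chain, so
$\lambda\leq\cov(\mathcal M)$.

For $x\in2^\N$ let $\hat x(n)$ be a number coding $x\restrict n$. If $M$
is in the chain, then $Z_M=\{x:\hat x\in M\}$ has strong measure zero.
Indeed, given $q\in\N^\N$, let $r$ guess a member of the chain which
includes $M\cup\{q\}$. For each $x\in Z_M$ there is then some $t$ such
that $r(t)$ codes $x\restrict q(t)$. In the iterated Sacks model
$\cov(\mathcal M)=\aleph_1$ and $2^{\aleph_0}=\aleph_2$, so some $Z_M$
would have size $2^{\aleph_0}$. But strong measure zero sets are
universally null, and in that model all universally null sets of reals
have size less than $2^{\aleph_0}$, see \cite{cp}.
\end{proof}

\section{Proof of the main theorem}

It remains to rule out Borel liftings in Cohen extensions. The point is
that a Borel lifting there gives commuting maps for a non-meagre set of
pairs of parameters, and this leaves room to apply Lemma \ref{stair}.

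We use \S2 with $I=\N^3$ and $\iota_t=(t,0,0)$. Let
$N_t=\{0,\dots,2^tw(t)-1\}$ and $P=\prod_tN_t$. For $p\in P$ let
$A_p^0=\rho$, let $A_p^1$ exchange $(t,0,l)$ and $(t,p(t),l)$ for all
$t,l$, and let $A_p^2$ exchange $(t,k,0)$ and $(t,k,p(t))$ for all
$t,k$. Thus
$$
A^2_{p'}A^1_p(\iota_t)=(t,p(t),p'(t)).
$$
Let $\Omega=P^\N$, and write $p(a)$ for the first coordinate of
$a\in\Omega$. By regrouping the factors we view $\Omega$ as
$\prod_t(N_t\times Q_t)$, with each $Q_t$ finite, in such a way that
$p(a)(t)$ is the $N_t$-component of $a(t)$.

\begin{lemma}\label{meagre}
Let $F_k,F_k':\Omega\times X\to X$ be Borel for $k\leq2$. Let
$\mathcal G$ be the set of $(a,b)\in\Omega^2$ such that for all
$k,l\leq2$,
\begin{enumerate}
\item $F_k(a,\cdot)=L_{A^k_{p(a)}}$ a.e.\ and
$F_l'(b,\cdot)=R_{A^l_{p(b)}}$ a.e.;
\item $F_k(a,\cdot)$ and $F'_l(b,\cdot)$ commute everywhere.
\end{enumerate}
Then $\mathcal G$ is coanalytic and meagre.
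\end{lemma}

\begin{proof}
The measure of the sections of a Borel set is a Borel function
\cite[17.25]{ke}. So (1) is a Borel condition, and $\mathcal G$ is
coanalytic. In particular it has the Baire property.

Suppose that $\mathcal G$ is comeagre in some basic open set. By the
standard description of comeagre sets in a product of finite sets (see
\cite[\S5]{bl}), there are $(a^*,b^*)\in\Omega^2$ and a partition of $\N$
into finite intervals $J_0,J_1,\dots$ with the following property: every
pair which agrees with $(a^*,b^*)$ on $J_0$ and on infinitely many $J_n$
belongs to $\mathcal G$.

Let $(i_n,j_n)_{n\geq1}$ take each value in $\{1,2\}^2$ infinitely
often. Define random points $a_1,a_2,b_1,b_2$ of $\Omega$ as follows.
Let $a_i$ agree with $a^*$ on $J_0$ and on every $J_n$ with $i_n=i$. Let
$b_j$ agree with $b^*$ on $J_0$ and on every $J_n$ with $j_n=j$. Choose
all other coordinates uniformly and independently. Then
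$(a_i,b_j)\in\mathcal G$ for all $i,j\in\{1,2\}$, whatever the random
choices are. Put
$$
\alpha_t=(t,p(a_1)(t),p(a_2)(t)),\qquad\beta_t=(t,p(b_1)(t),p(b_2)(t)).
$$
For $t\notin J_0$ exactly one of $b_1(t),b_2(t)$ is random, so $\beta_t$
is uniformly distributed on a set of size $2^tw(t)$. By the
Borel--Cantelli lemma, $\beta$ almost surely avoids any fixed slalom.
The same holds for $\alpha$.

Let $C_a$ be the set of $x$ such that $F_k(a,x)=L_{A^k_{p(a)}}(x)$ for
all $k\leq2$. Define $D_b$ in the same way from the maps $F_l'$ and
$R_{A^l_{p(b)}}$. The set
$$
\{(a,\beta):C_a\text{ is conull and $\beta$ is safe for }C_a\}
$$
is coanalytic, because $\mu(C_a-\Delta)$ is a Borel function of
$(a,\Delta)$. It is therefore universally measurable. Since $\beta$ is
independent of $(a_1,a_2)$, Lemma \ref{safe} and Fubini's theorem show
that $\beta$ is almost surely safe for $C_{a_1}$ and $C_{a_2}$. Likewise
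$\alpha$ is almost surely safe for $D_{b_1}^\top$ and $D_{b_2}^\top$.
Fix an outcome for which all this holds. By (2), each of
$$
F_0(a_1,\cdot),\quad F_1(a_1,\cdot),\quad F_2(a_2,\cdot)
$$
commutes with each of
$$
F'_0(b_1,\cdot),\quad F'_1(b_1,\cdot),\quad F'_2(b_2,\cdot).
$$
This contradicts Lemma \ref{stair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) After forcing with the measure algebra on $2^\kappa$ we have
$\cov(\mathcal M)=\aleph_1$ and $\non(\mathcal M)\geq\aleph_2$, see
\cite[\S11]{bl}. So Corollary \ref{card} applies.

(2) Let $V$ be the ground model. We view the forcing as adding a generic
$c\in P^\kappa$ by finite conditions. The semigroups
$$
\N^\N\cap V[c\restrict(\kappa\setminus[\alpha,\omega_1))],\qquad\alpha<\omega_1,
$$
form a chain. They cover $\N^\N$ by the countable chain condition. Each
is guessed by a Cohen real over the corresponding model. By Theorem
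\ref{char} there is a Lebesgue measurable lifting in $V[c]$.

Suppose that $h\in V[c]$ is a Borel lifting. By the countable chain
condition there is in $V$ a sequence $(E_\xi)_{\xi<\omega_2}$ of
countable subsets of $\kappa$, with $\xi\in E_\xi$, such that the Borel
maps
$$
h(L_{A^k_{c(\xi)}}),\quad h(R_{A^k_{c(\xi)}}),\qquad k\leq2,
$$
have codes in $V[c\restrict E_\xi]$. Pick
$\zeta\in\omega_2\setminus\bigcup_{\xi<\omega_1}E_\xi$, and then
$\xi\in\omega_1\setminus E_\zeta$. Put $E=E_\xi\cap E_\zeta$, and note
that $\xi,\zeta\notin E$. By adding unused coordinates we may assume
that $E_\xi\setminus E$ and $E_\zeta\setminus E$ are infinite. Enumerate
these two sets, beginning with $\xi$ and $\zeta$ respectively. The
restrictions of $c$ to them give a pair $(a,b)\in\Omega^2$ which is
Cohen generic over $V'=V[c\restrict E]$, with $p(a)=c(\xi)$ and
$p(b)=c(\zeta)$.

Every real in $V'[a]$ is the value at $a$ of a Borel function coded in
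$V'$. Using universal sets, it follows that every Borel map $X\to X$
coded in $V'[a]$ has the form $F(a,\cdot)$ for some Borel $F$ coded in
$V'$. The same holds for $b$. So there are Borel maps $F_k,F_k'$ coded
in $V'$ such that
$$
F_k(a,\cdot)=h(L_{A^k_{p(a)}}),\qquad F'_k(b,\cdot)=h(R_{A^k_{p(b)}}).
$$
Let $\mathcal G$ be the set defined from them in Lemma \ref{meagre}. As
$h$ is a lifting, $(a,b)\in\mathcal G$ holds in $V[c]$. On the other
hand, Lemma \ref{meagre} applied in $V'$ gives a meagre $F_\sigma$ set
coded in $V'$ which includes $\mathcal G$. This inclusion is a
$\mathbf\Pi^1_2$ statement, so by Shoenfield's absoluteness theorem it
remains true in $V[c]$. This contradicts the genericity of $(a,b)$ over
$V'$.
\end{proof}

\section{Liftings of groups of size $\aleph_1$}

\subsection{Bounded Borel rank}

We extend the word ``bounded'' to families of Borel sets, and to
families of partial Borel maps, whose domains are then also required to
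have bounded rank. Boundedness is preserved by any fixed finite number
of applications of the following operations: composition, restriction,
preimage, complement, countable union and intersection, taking the set
where two maps agree, assembling a map into a countable product from its
coordinates, and taking the union of countably many compatible maps.

The construction in \cite{to} extends the action one step at a time, and
the ranks may grow at each step. We shall instead define the entire
action on an abstract set, and move it to $X$ by a single bijection.

\begin{proof}[Proof of Theorem \ref{bounded}]
If $G$ is countable, representatives of its elements define an action on
an invariant Borel set with complement in $\mathcal J$, and we let $G$
act trivially elsewhere. So assume $|G|=\aleph_1$. Regard $G$ as a
subset of $2^\N$. Write $G=G_{\omega_1}$ as the union of a continuous
increasing chain $(G_\alpha)_{\alpha<\omega_1}$ of countable subgroups,
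with $G_0=\{1\}$ and $G_1$ infinite.

\medskip

{\it Step 1: A partial action.} Let $\mathcal C=(2^\N\times S_\infty)^\N$,
where $S_\infty$ is the group of permutations of $\N$. For
$c=(a_n,\pi_n)_{n\in\N}\in\mathcal C$ and $g\in G$, let $g^c=\pi_n$ for
the least $n$ with $a_n=g$, and $g^c=\id$ if there is no such $n$.
Identify some uncountable $W\in\mathcal J$, by a Borel isomorphism, with
$\mathcal C\times(2^\N)^\N\times\N$. Let $\psi_1=\id_X$. For $g\neq1$
let $\psi_g=\varphi_g$ off $W$, and on $W$ let
$$
\psi_g(c,z,n)=(c,z\circ(g^c)^{-1},n).
$$
For $\alpha\leq\omega_1$ put
$$
X_\alpha=\{x\in X:\psi_g\psi_k(x)=\psi_{gk}(x)\text{ for all }g,k\in G_\alpha\}.
$$
The maps $\psi_g$ and the sets $X_\alpha$, $\alpha<\omega_1$, form
bounded families, and $X\setminus X_\alpha\in\mathcal J$ for
$\alpha<\omega_1$. If $x\in X_\alpha$ and $g,k,l\in G_\alpha$ then
$$
\psi_g\psi_k(\psi_lx)=\psi_{gkl}(x)=\psi_{gk}(\psi_lx).
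$$
So $X_\alpha$ is invariant, and $\psi$ defines an action of $G_\alpha$
on it. The sequence $(X_\alpha)$ is decreasing and continuous, with
$X_0=X$. Hence for each $x$ there is a largest $\ell(x)\leq\omega_1$
with $x\in X_{\ell(x)}$. By invariance, $\ell(\psi_kx)=\ell(x)$ for
$k\in G_{\ell(x)}$.

\medskip

{\it Step 2: An action on a larger set.} Let $\hat X$ be the quotient of
$G\times X$ by the equivalence relation
$$
(gk,x)\sim(g,\psi_kx),\qquad k\in G_{\ell(x)}.
$$
Let $G$ act on $\hat X$ by left multiplication, and identify $x\in X$
with $[1,x]$. Then $gx\in X$ if and only if $g\in G_{\ell(x)}$, and in
that case $gx=\psi_g(x)$. The set $\hat X\setminus X$ is the disjoint
union of the sets
$$
H_\beta=\{gx:g\in G_{\beta+1}\setminus G_\beta,\ x\in X,\ \ell(x)\leq\beta\},
\qquad\beta<\omega_1,
$$
and $H_\beta$ is $G_\beta$-invariant. For $\gamma\leq\omega_1$ put
$\hat X_\gamma=G_\gamma X=X\cup\bigcup_{\beta<\gamma}H_\beta$.

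\medskip

{\it Step 3: Moving the action to $X$.} For each $\beta<\omega_1$
identify $\N$ with $G_{\beta+1}$. Choose $c_\beta\in\mathcal C$ such
that $g^{c_\beta}$ is left multiplication by $g$ for all
$g\in G_{\beta+1}$. There are continuum many choices, so we can make the
$c_\beta$ distinct. All points $(c_\beta,z,n)$ then belong to
$X_{\beta+1}$.

Fix a Borel injection $e:X\to2^\N$ which omits the constant sequence
$0$. For $y\in H_\beta$ define $z_y\in(2^\N)^{G_{\beta+1}}=(2^\N)^\N$ by
$$
z_y(k)=\begin{cases}e(k^{-1}y)&\text{if }k^{-1}y\in X,\\
0&\text{otherwise.}\end{cases}
$$
The first case occurs for some $k$, so $y\mapsto z_y$ is injective on
$H_\beta$. Also $z_{gy}(k)=z_y(g^{-1}k)$ for $g\in G_\beta$. Thus
$W_\beta=\{(c_\beta,z_y,n):y\in H_\beta,\ n\in\N\}$ is
$G_\beta$-invariant, and
$$
\theta_\beta(y)=(c_\beta,z_y,0),\qquad
\theta_\beta(c_\beta,z_y,n)=(c_\beta,z_y,n+1)
$$
defines a $G_\beta$-equivariant bijection
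$\theta_\beta:H_\beta\cup W_\beta\to W_\beta$. The domains of the maps
$\theta_\beta$ are pairwise disjoint. For $\gamma\leq\omega_1$ let
$\Theta_\gamma:\hat X_\gamma\to X$ be the bijection which extends all
$\theta_\beta$, $\beta<\gamma$, and is the identity elsewhere. Define a
homomorphism $h$ from $G$ to the permutations of $X$ by
$$
h(g)=\Theta_{\omega_1}\circ g\circ\Theta_{\omega_1}^{-1}.
$$

Let $\gamma<\omega_1$. The map $\Theta_\gamma^{-1}\Theta_{\omega_1}$
extends all $\theta_\beta$, $\beta\geq\gamma$, and is the identity
elsewhere. It is therefore $G_\gamma$-equivariant, and so
\begin{equation}\label{local}
h(g)=\Theta_\gamma\circ g\circ\Theta_\gamma^{-1}\qquad\text{for }g\in G_\gamma.
\end{equation}
In particular $h(g)(x)=\psi_g(x)$ whenever $x\in X_\gamma$ and
$x,\psi_g(x)\notin W$. So $h(g)$ agrees with a representative of $g$ off
a set in $\mathcal J$.

\medskip

{\it Step 4: The ranks.} All bounds below are uniform in the countable
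ordinals and group elements involved. Let $\alpha(k)$ be the least
$\alpha$ with $k\in G_\alpha$, so that $kx\in X$ exactly when
$x\in X_{\alpha(k)}$. For $x\notin X_{\alpha(k)}$ put
$\zeta_k(x)=z_{kx}$. Coordinate $l$ of $\zeta_k(x)$ is
$e(\psi_{l^{-1}k}(x))$ if $x\in X_{\alpha(l^{-1}k)}$, and $0$ otherwise.
So the maps $\zeta_k$ are bounded. Their inverses and ranges are bounded
too, since $\zeta_k^{-1}$ is the restriction of $z\mapsto e^{-1}(z(k))$
to
$$
\{z:\zeta_k(e^{-1}(z(k)))=z\}.
$$
It follows that the sets $W_\beta$ are bounded. Hence so are the maps
$\Theta_\gamma\restrict X$, $\gamma<\omega_1$, and their inverses.

For $k\in G_\gamma$ define an injection $E_k^\gamma:X\to X$ by
$E^\gamma_k(x)=\Theta_\gamma(kx)$. On $X_{\alpha(k)}$ it equals
$\Theta_\gamma\circ\psi_k$, and $\psi_k$ permutes this set with inverse
$\psi_{k^{-1}}$. Off $X_{\alpha(k)}$ it equals
$x\mapsto(c_\beta,\zeta_k(x),0)$, where $\alpha(k)=\beta+1$. So the maps
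$E_k^\gamma$ and their inverses are bounded. For fixed $\gamma$ their
ranges cover $X$, and \eqref{local} gives
$$
h(g)=\bigcup_{k\in G_\gamma}E^\gamma_{gk}\circ(E^\gamma_k)^{-1}
\qquad\text{for }g\in G_\gamma .
$$
Thus the maps $h(g)$ are Borel and form a bounded family. Each is a
bijection which agrees with a member of $G(X,\mathcal J)$ off a set in
$\mathcal J$, and so it belongs to $G(X,\mathcal J)$.

\medskip

For the last assertion of the theorem, let $\mathcal J$ be the null
ideal and $G=\Aut(X,\mu)$. By Lusin's theorem, a representative of
$g\in G$ is continuous on each of countably many disjoint compact sets
with conull union. Making it constant elsewhere gives a
$\mathbf\Sigma^0_3$-measurable map $\varphi_g$.
\end{proof}

\subsection{The ideal of countable sets}

\begin{proof}[Proof of Theorem \ref{ctble}]
View $2^\N$ as a group under addition mod $2$, and let $Q$ be the
subgroup of eventually zero sequences. Put $Z=2^\N\times2^\N$ and
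$A=2^\N\times Q$. We may take $X=A\times\{0,1\}$.

For $a\in2^\N$ define a continuous map $f_a:2^\N\to2^\N$ by letting
$f_a(s)(n)=1$ if and only if $s\restrict n=a\restrict n$. Then
$f_a(s)\in Q$ exactly when $s\neq a$. Let $g_a$ be the homeomorphism
$(s,t)\mapsto(s,t+f_a(s))$ of $Z$. Define a Borel involution $\bar g_a$
of $X$ by letting it fix the countable set
$\{a\}\times Q\times\{0,1\}$ pointwise, and putting
$\bar g_a(z,i)=(g_a(z),i)$ elsewhere. For clopen $U\subseteq Z$ let
$n_U(z,i)=(z,i+1_U(z)\bmod2)$. In $\Aut(X,\mathcal J)$ we have
\begin{equation}\label{conj}
\bar g_an_U\bar g_a^{-1}=n_{g_a(U)} .
\end{equation}
Fix $T\subseteq2^\N$ of size $\aleph_1$. Let $G\leq\Aut(X,\mathcal J)$
be generated by all the $n_U$ and all $\bar g_a$ with $a\in T$.

Suppose that $h$ lifts $G$. For $x\in X$ and $z\in Z$ put
$$
\sigma(x)=\{U:h(n_U)(x)\neq x\},\qquad\mathcal U_z=\{U:z\in U\},
$$
where $U$ ranges over the countably many clopen subsets of $Z$. Then
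$\sigma(z,i)=\mathcal U_z$ for all but countably many $(z,i)\in X$.
Since $z\mapsto\mathcal U_z$ is injective, the set
$$
A'=\{z\in Z:\mathcal U_z\in\ran\sigma\}
$$
differs from $A$ by a countable set. By \eqref{conj}, for $a\in T$ we
have $\sigma(h(\bar g_a)(x))=\{g_a(U):U\in\sigma(x)\}$, so $A'$ is
$g_a$-invariant. As $T$ is uncountable, there is $a\in T$ such that the
section of $A'$ at $a$ is $Q$. Then $(a,0)\in A'$, while
$g_a(a,0)=(a,f_a(a))\notin A'$. This is a contradiction.
\end{proof}

\section{Open problems}

Theorem \ref{char} has no counterpart here for Borel liftings. We know
that CH is sufficient, and that condition (4) is necessary but not
sufficient. The following part of \cite[Problem 4.6]{to} remains open.

\begin{problem}
Does the existence of a Borel lifting of $\Aut(X,\mu)$ imply CH? Can
there be a Borel lifting in a model of MA where CH fails?
\end{problem}

We have not tried to optimize the rank in Theorem \ref{bounded}.

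\begin{problem}
Assume CH, and let $X=2^\N$ carry its usual measure. What is the least
$\xi$ for which $\Aut(X,\mu)$ has a lifting by automorphisms of Baire
class $\xi$?
\end{problem}

The groups used in \S2 are not abelian, since $\rho$ need not commute
with the permutation matrices.

\begin{problem}
Is it provable in ZFC that all m.p.\ near-actions of abelian groups have
spatial models?
\end{problem}

\end{document}
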